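\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\detF}{\operatorname{det}_{F}}

\begin{document}
\title[The DN invariant via conjugate harmonic functions]{On the Dirichlet-to-Neumann invariant and conjugate harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kokotov--Korikov--Nenasheva formula ${\det}'\Lambda/|\Gamma|=2^n\det\Im\mathbb{B}$. Here $\Lambda$ is the Dirichlet-to-Neumann (DN) map of a planar domain whose boundary $\Gamma$ has $n+1$ components, and $\mathbb{B}$ is the period matrix of its Schottky double. One step of Gaussian elimination separates the locally constant functions on $\Gamma$ from the rest. The finite-dimensional block yields the period matrix. The other block yields the Fredholm determinant of an operator which, by the Cauchy--Riemann equations, is similar to its own inverse. The domain is never deformed, and no determinants of Laplacians, gluing formulas or degeneration asymptotics are used. With a finite-rank correction, the argument also covers bordered surfaces of any genus.
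\end{abstract}

\maketitle

\section{Introduction}

The computation of the $\zeta$-regularized determinant of the Dirichlet-to-Neumann map $\Lambda$ goes back to Edward and Wu \cite{EW}. They found that, for a simply connected planar domain, ${\det}'\Lambda$ equals the length $|\Gamma|$ of the boundary (the prime indicates that the zero eigenvalue is omitted). Guillarmou and Guillop\'e \cite{GG} showed that ${\det}'\Lambda/|\Gamma|$ is a conformal invariant of any compact surface with boundary, and related it to the Ruelle and Selberg zeta functions.

Kokotov, Korikov and Nenasheva \cite{KKN} recently evaluated this invariant for multiply connected planar domains. They coordinatize the moduli space by light-cone diagrams and differentiate the determinants of the Laplacians on a diagram and on its double. They then apply the gluing formula of \cite{BFK} and recover the constant of integration from the asymptotics of Wentworth \cite{W}. The purpose of this note is to obtain their result by a direct computation on a fixed domain.

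Let $\mathcal{D}\subset\mathbb{C}$ be a bounded domain whose boundary $\Gamma$ consists of disjoint smooth Jordan curves $\Gamma_0,\dots,\Gamma_n$, with $\Gamma_0$ the outer one. Equip $\mathcal{D}$ with any conformal metric smooth up to $\Gamma$. The arc length $l$ and the outward unit normal $\nu$ refer to this metric, and $\Lambda f=\partial_\nu u|_\Gamma$, where $u$ is the harmonic extension of $f$. Let $\chi_j$ be the indicator function of $\Gamma_j$, let $u_j$ be its harmonic extension, and let
\[
\mathscr{C}_{jk}=\int_{\Gamma_j}\partial_\nu u_k\,dl=(\Lambda\chi_k,\chi_j)\qquad(j,k=1,\dots,n)
\]
be the capacitance matrix. We prove the main result of \cite{KKN}: \emph{for every such domain and metric,}
\begin{equation}\label{main}
\frac{{\det}'\Lambda}{|\Gamma|}=\det\mathscr{C}=2^n\det\Im\mathbb{B},
\end{equation}
\emph{where $\mathbb{B}$ is the matrix of $b$-periods of the Schottky double of $\mathcal{D}$.}

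\begin{rem}\label{periods}
The homology basis in \eqref{main} is that of \cite{KKN}: $a_j=\gamma_j-\tau(\gamma_j)$ and $b_j=\Gamma_j$, where $\tau$ is the anti-holomorphic involution of the double and the $\gamma_j$ are disjoint arcs from $\Gamma_0$ to $\Gamma_j$. The second equality in \eqref{main} is classical. The holomorphic form $\omega_k=\frac12(du_k+i\star du_k)$ is imaginary along $\Gamma$, so it extends to the double by the reflection $\tau^*\omega_k=-\overline{\omega_k}$. Then $\int_{a_j}\omega_k=\int_{\gamma_j}du_k=\delta_{jk}$ and $\mathbb{B}_{jk}=\int_{\Gamma_j}\omega_k=\frac{i}{2}\mathscr{C}_{jk}$.
\end{rem}

The mechanism behind the first equality is visible on a flat cylinder of height $h$ and circumference $L$. The locally constant functions give the eigenvalues $0$ and $2/h$ of $\Lambda$. The others come in pairs $\mu\tanh(\mu h/2)$, $\mu\coth(\mu h/2)$, where $\mu=2\pi|k|/L$ and $k\in\mathbb{Z}\setminus\{0\}$. The hyperbolic factors cancel in the determinant, which leaves ${\det}'\Lambda=2L^2/h$, as \eqref{main} predicts. We show that the passage from a harmonic function to its conjugate produces such a cancellation in every planar domain.

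Apart from basic facts on the Dirichlet problem and on self-adjoint operators, the proof uses only the Sokhotski--Plemelj formula and the elementary properties of the Fredholm determinant $\detF$ (see \cite{S}). Lemmas \ref{smoothing} and \ref{relative} are standard and are proved for completeness. Neither the conformal invariance of ${\det}'\Lambda/|\Gamma|$ nor the theorem of Edward and Wu (the case $n=0$) is assumed; both follow from \eqref{main}. The last subsection, which is not needed for \eqref{main}, treats surfaces of arbitrary genus. The possibility of such an extension was announced in \cite{KKN}.

The work closest to ours is that of Korikov and Kokotov \cite{KK} on surfaces with \emph{connected} boundary. They compare $\Lambda$ with $|\partial_l|$ and express the ratio of the determinants through the square of Belishev's Hilbert transform $\partial_l^{-1}\Lambda$ \cite{B}. Formula \eqref{square} below is an algebraic version of the last step of their proof. In their closing remark they explain why the method fails for disconnected $\Gamma$: the subspace on which $\partial_l$ is invertible is not invariant under $\Lambda$. Our contribution is to replace $\Lambda$ by its Schur complement on that subspace. This removes the obstacle, and the eliminated block turns out to be the answer. The boundary value problem behind this Schur complement is the classical modified Dirichlet problem \cite{M}.

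\section{DN map and Hilbert transform of a multiply connected domain}

\subsection{Model operators.}
Orient $\Gamma$ as the boundary of $\mathcal{D}$ and put $L_j=|\Gamma_j|$. Along $\Gamma$ we have
\begin{equation}\label{traces}
du=\partial_l u\,dl,\qquad \star du=\partial_\nu u\,dl.
\end{equation}
Write $L_2(\Gamma)=V\oplus W$, where $V$ is spanned by $\chi_0,\dots,\chi_n$ and $W$ consists of the functions with zero mean on every $\Gamma_j$. Let $\Lambda_0=|\partial_l|$ and $H_0$ be the operators which multiply the Fourier mode $e^{2\pi ikl/L_j}$ on $\Gamma_j$ by $2\pi|k|/L_j$ and by $-i\operatorname{sgn}k$, respectively. Thus $H_0$ is the usual Hilbert transform on each circle, with the real kernel $L_j^{-1}\cot(\pi(l-l')/L_j)$. The operators $\partial_l$, $\Lambda_0$, $H_0$ vanish on $V$, and their inverses are always taken on $W$. We have
\[
\Lambda_0=\partial_lH_0=H_0\partial_l,\qquad H_0^2=-I\ \text{ on }W.
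\]
An operator is called \emph{smoothing} if it has a $C^\infty$ kernel. Such operators are of trace class.

\begin{lemma}[cf. \cite{LU,GPPS}]\label{smoothing}
The operator $\Lambda-\Lambda_0$ is smoothing.
\end{lemma}

\begin{proof}
Let $u$ be the harmonic extension of a real $f\in C^\infty(\Gamma)$. By \eqref{traces}, the holomorphic form $2u_z\,dz=du+i\star du$ equals $\varphi\,dl$ along $\Gamma$, where $\varphi=\partial_lf+i\Lambda f$. The Cauchy and Sokhotski--Plemelj formulas for $u_z$ give
\[
\varphi(l)=\frac{i}{\pi}\,{\rm p.v.}\!\int_\Gamma\frac{\dot z(l)}{z(l)-z(l')}\,\varphi(l')\,dl'.
\]
The fraction is smooth off the diagonal, and near the diagonal it differs from $1/(l-l')$ by a smooth function. Hence $\varphi=i(H_0+K_1+iK_2)\varphi$, where $K_1,K_2$ have real smooth kernels. The imaginary part of this equality is
\[
\Lambda f=\Lambda_0f+K_1\partial_lf-K_2\Lambda f.
\]
Since $\Lambda$ is symmetric and continuous on $C^\infty(\Gamma)$, the operators $K_1\partial_l$ and $K_2\Lambda$ are smoothing: their kernels are obtained from those of $K_1$ and $K_2$ by applying $-\partial_l$ and $\Lambda$ in the second variable.
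\end{proof}

In particular, $\Lambda$ is self-adjoint on the Sobolev space $H^1(\Gamma)$, its spectrum is discrete and its eigenfunctions are smooth. By Green's formula it is nonnegative, and its kernel consists of the constants. Let $\Pi$ be the orthogonal projection onto the constants. Then $\Lambda+\Pi$ is positive definite, that is, bounded below by a positive number.

\subsection{Elimination of locally constant functions.}
With respect to $V\oplus W$, write
\[
\Lambda+\Pi=\begin{pmatrix}A&B\\ B^*&E\end{pmatrix},\qquad N:=E-B^*A^{-1}B.
\]
For smooth $f\in W$, the only $v\in V$ with $(\Lambda+\Pi)(v+f)\in W$ is $v=-A^{-1}Bf$, and for this $v$ we have $(\Lambda+\Pi)(v+f)=Nf$. Pairing with $v+f$ shows that the Schur complement $N$ is positive definite. Moreover, for smooth $f,h\in W$,
\begin{equation}\label{schur}
Nf=h\quad\Longleftrightarrow\quad\Lambda(v+f)=h\ \text{ for some }v\in V.
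\end{equation}
Indeed, applying $\Pi$ to $(\Lambda+\Pi)(v+f)=h$ gives $\Pi(v+f)=0$. Conversely, if $\Lambda(v+f)=h$, one achieves $\Pi(v+f)=0$ by adding a constant to $v$.

Define the \emph{Hilbert transform} of $\mathcal{D}$ as the operator
\[
H:=\partial_l^{-1}N\quad\text{on }W.
\]
By Lemma \ref{smoothing}, the operators $B$ and $E-\Lambda_0$ are smoothing, and hence so are $N-\Lambda_0$ and $H-H_0$. Thus $H$ is bounded and preserves smoothness.

\begin{lemma}\label{conjugation}
$H^2=-I$.
\end{lemma}

\begin{proof}
Let $f\in W$ be smooth. By \eqref{schur}, there is a harmonic function $u$ with $u|_\Gamma\in f+V$ and $\partial_\nu u=Nf=\partial_lHf$. The closed form $\star du$ has zero period along every $\Gamma_j$. Since $\mathcal{D}$ is planar, these curves generate its first homology, so $\star du=d\tilde u$ for a single-valued harmonic function $\tilde u$. Then $\star d\tilde u=-du$, and \eqref{traces} gives
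\[
\tilde u|_\Gamma\in Hf+V,\qquad\partial_\nu\tilde u=-\partial_lf.
\]
By \eqref{schur} again, $NHf=-\partial_lf$, that is, $H^2f=-f$.
\end{proof}

\section{Determinant of the DN map}

\subsection{Zeta determinants and Fredholm determinants.}
For a positive definite operator $P$ with discrete spectrum, put $\zeta_P(s)=\Tr P^{-s}$ and $\det P=\exp(-\zeta_P'(0))$, where $\zeta_P$ is continued analytically. An eigenvalue $1$ does not affect the determinant, so ${\det}'\Lambda=\det(\Lambda+\Pi)$. On $W$ we have $\zeta_{\Lambda_0}(s)=2\zeta(s)\sum_j(L_j/2\pi)^s$, where $\zeta$ is the Riemann zeta function. Since $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$,
\begin{equation}\label{model}
\det(\Lambda_0|_W)=L_0L_1\cdots L_n.
\end{equation}

\begin{lemma}\label{relative}
Let $P_0$ and $P_1=P_0+R$ be positive definite self-adjoint operators, with $R$ of trace class. Suppose that $\zeta_{P_0}$ converges for $\Re s>1$, extends meromorphically to $\Re s>-1$ and is regular at $0$. Then the same holds for $\zeta_{P_1}$, and
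\[
\detF(P_0^{-1}P_1)=\det P_1/\det P_0>0.
\]
\end{lemma}

\begin{proof}
The operators $P_t=P_0+tR$, $t\in[0,1]$, have a common lower bound $c>0$, and their eigenvalues differ from those of $P_0$ by at most $\|R\|$. Duhamel's formula gives $\partial_t\Tr e^{-\theta P_t}=-\theta\Tr(Re^{-\theta P_t})$ for $\theta>0$, and the last trace is $O(e^{-c\theta})$ uniformly in $t$. Integrating in $t$ and taking the Mellin transform in $\theta$, we get
\[
\zeta_{P_1}(s)-\zeta_{P_0}(s)=-s\int_0^1\Tr(RP_t^{-s-1})\,dt\qquad(\Re s>1).
\]
The right-hand side is holomorphic for $\Re s>-1$. Differentiation at $s=0$ yields
\[
\log\frac{\det P_1}{\det P_0}=\int_0^1\Tr(RP_t^{-1})\,dt=\int_0^1\partial_t\log\detF(I+tP_0^{-1}R)\,dt.\qedhere
\]
\end{proof}

\subsection{Proof of formula \eqref{main}.}
Put $T:=\Lambda_0^{-1}N=H_0^{-1}H$. Take $P_0=I_V\oplus\Lambda_0|_W$ and $P_1=\Lambda+\Pi$; their difference is smoothing by Lemma \ref{smoothing}. Since
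\[
P_0^{-1}P_1=\begin{pmatrix}I&0\\ \Lambda_0^{-1}B^*A^{-1}&I\end{pmatrix}\begin{pmatrix}A&B\\0&T\end{pmatrix},
\]
Lemma \ref{relative} and \eqref{model} give
\begin{equation}\label{factor}
{\det}'\Lambda=L_0\cdots L_n\cdot\det A\cdot\detF T.
\end{equation}

To find $\det A$, use the basis $e_0=1$, $e_j=\chi_j-\Pi\chi_j$ ($j=1,\dots,n$) of $V$. It arises from the orthogonal basis $\chi_0,\dots,\chi_n$ by successively adding multiples of one vector to another, so its Gram determinant is $L_0\cdots L_n$. The matrix with entries $(Ae_k,e_j)=(\Lambda e_k,e_j)+(\Pi e_k,e_j)$ is block diagonal, with blocks $|\Gamma|$ and $\mathscr{C}$. Therefore
\begin{equation}\label{finite}
L_0\cdots L_n\cdot\det A=|\Gamma|\det\mathscr{C}.
\end{equation}

To find $\detF T$, note that $(H_0TH_0^{-1})\,T=HH_0^{-2}H=-H^2$. The Fredholm determinant is multiplicative and invariant under similarity, so
\begin{equation}\label{square}
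(\detF T)^2=\detF(-H^2).
\end{equation}
The right-hand side equals $1$ by Lemma \ref{conjugation}. Lemma \ref{relative}, applied to $\Lambda_0|_W$ and $N$, shows that $\detF T>0$. Hence $\detF T=1$, and \eqref{factor} and \eqref{finite} give ${\det}'\Lambda=|\Gamma|\det\mathscr{C}$. Together with Remark \ref{periods}, this proves \eqref{main}.\qed

\subsection{Surfaces of higher genus.}
Replace $\mathcal{D}$ by a compact connected oriented Riemannian surface $M$ of genus $g$ with boundary $\Gamma=\Gamma_0\cup\dots\cup\Gamma_n$, $n\ge0$. Call a one-form harmonic if it is closed and coclosed, and let $\mathcal{H}$ be the space of smooth harmonic one-forms whose pull-back to $\Gamma$ vanishes. Here we quote two known facts. First, $\Lambda-\Lambda_0$ is still smoothing \cite{LU,GPPS}. Second, integration identifies $\mathcal{H}$ with the dual of $H_1(M,\Gamma;\mathbb{C})$ \cite{Sch}. We claim that
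\begin{equation}\label{genus}
\frac{{\det}'\Lambda}{|\Gamma|}=\det\Big(\int_M\upsilon_j\wedge\star\upsilon_k\Big)_{j,k=1}^{2g+n},
\end{equation}
where $\{\upsilon_j\}$ is the basis of $\mathcal{H}$ dual to any basis of $H_1(M,\Gamma;\mathbb{Z})$. For $g=0$ one can take $\upsilon_j=du_j$, which gives \eqref{main}. For $n=0$, formula \eqref{genus} is equivalent to the result of \cite{KK}.

Formulas \eqref{schur}--\eqref{square} hold with the same proofs, so we only need to compute $\detF(-H^2)$. Let $\widehat M$ be the closed surface obtained by capping each $\Gamma_j$ with a disk. Choose cycles $c_1,\dots,c_{2g}$ in the interior of $M$ which form a canonical homology basis of $\widehat M$, and let $p(\alpha)\in\mathbb{C}^{2g}$ be the vector of periods of a closed form $\alpha$ along them. Together with arcs $\gamma_1,\dots,\gamma_n$ from $\Gamma_0$ to $\Gamma_1,\dots,\Gamma_n$, these cycles form a basis of $H_1(M,\Gamma;\mathbb{Z})$. Hence $p$ maps $\mathcal{H}$ onto $\mathbb{C}^{2g}$, with kernel spanned by $du_1,\dots,du_n$. Let $\eta_x\in\mathcal{H}$ be the form orthogonal to this kernel with $p(\eta_x)=x$. By Stokes' formula, the orthogonality means that $\int_{\Gamma_j}\star\eta_x=0$ for all $j$.

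Consider the smooth harmonic forms $\alpha$ with $\int_{\Gamma_j}\alpha=\int_{\Gamma_j}\star\alpha=0$ for all $j$. Assign to such a form the pair $(f,x)$, where $f\in W$ is defined by $\alpha=\partial_lf\,dl$ along $\Gamma$, and $x=p(\alpha)$. This is a bijection onto $(W\cap C^\infty(\Gamma))\oplus\mathbb{C}^{2g}$. Its inverse is $\alpha=du+\eta_x$, where $u$ is harmonic, $u|_\Gamma\in f+V$ and $\partial_\nu u=Nf$. The Hodge star preserves this space of forms, and in the coordinates $(f,x)$ it becomes
\[
\star=\begin{pmatrix}H&Y\\ Z&\mathfrak{B}\end{pmatrix},\qquad Zf=p(\star du),\quad\mathfrak{B}x=p(\star\eta_x).
\]
(For $n=0$, $\mathfrak{B}$ is the period matrix used in \cite{KK}.) The map $Z$ is $L_2$-bounded, because the $c_k$ lie in the interior of $M$. From $\star^2=-I$ we get $-H^2=I+YZ$ and $-\mathfrak{B}^2=I+ZY$, whence
\[
\detF(-H^2)=\detF(I+YZ)=\det(I+ZY)=(\det\mathfrak{B})^2.
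\]

The form $\star\eta_y$ extends to a closed form on $\widehat M$, and the extension of $\eta_x$ by zero is weakly closed. Riemann's bilinear relation on $\widehat M$ therefore gives $\int_M\eta_x\wedge\star\eta_y=x^tJ\mathfrak{B}y$, where $J$ is the standard symplectic matrix. So $\det\mathfrak{B}$ is the Gram determinant of the forms $\eta_1,\dots,\eta_{2g}$ corresponding to the standard basis of $\mathbb{C}^{2g}$; in particular, it is positive. Now \eqref{factor}--\eqref{square} give
\[
{\det}'\Lambda/|\Gamma|=\det\mathscr{C}\cdot\det\mathfrak{B}.
\]
By orthogonality, this is the Gram determinant of $du_1,\dots,du_n,\eta_1,\dots,\eta_{2g}$. The matrix of integrals of these forms along $\gamma_1,\dots,\gamma_n,c_1,\dots,c_{2g}$ is triangular with unit diagonal. They are therefore related to $\{\upsilon_j\}$ by a matrix of determinant $\pm1$, and \eqref{genus} follows.

\end{document}
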